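# Splitting the metric: a two-sided form of Bednorz's theorem on majorizing measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednorz proved that the expected oscillation of a process with bounded Orlicz increments is at most 32 times the majorizing measure integral. This bound cannot be reversed in general. We replace the integral by a smaller geometric functional, obtained by distributing the metric among the scales. The new functional is an upper bound for every Young function. Under a mild regularity condition on the Young function, it is also a lower bound for the largest possible expected oscillation, on every compact metric space. For $L^p$ increments, $1\le p<\infty$, both bounds hold with absolute constants. We also give an isoperimetric form of the result and lower the constant 32 to $10/\ln 2$.

## 1. Introduction

Let $(T,d)$ be a compact metric space of diameter $D$, and let $\mathcal P$ be the set of Borel probability measures on $T$. Balls are closed. Let $\varphi:[0,\infty)\to[0,\infty)$ be a Young function: convex and strictly increasing, with $\varphi(0)=0$. A process $(X_t)_{t\in T}$ is *admissible* if
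$$\mathbf E\,\varphi\big(|X_s-X_t|/d(s,t)\big)\le1\qquad(s\ne t).$$
Put
$$S=\sup_{X\text{ admissible}}\mathbf E\sup_{s,t}|X_s-X_t|,\qquad 
M=\inf_{m\in\mathcal P}\sup_{x\in T}I_m(x),$$
where
$$I_m(x)=\int_0^D\varphi^{-1}\Big(\frac1{m(B(x,\varepsilon))}\Big)d\varepsilon .$$
Expected suprema are understood as suprema over finite subsets of $T$. This agrees with the usual meaning for separable processes.

We assume throughout that $\varphi(1)=1$. This loses nothing, since replacing $\varphi(x)$ by $\varphi(ax)$ and $d$ by $ad$ changes neither $S$ nor $M$. Compactness loses nothing in bounds involving $M$: if $M<\infty$, then $T$ is totally bounded, and one passes to its completion.

### Previous results

Talagrand [8, Theorem 2.3] showed that $S<\infty$ if and only if all separable admissible processes are almost surely bounded. He gave necessary conditions and sufficient conditions in terms of measures on $T$, which do not match in general. Extending [8, Theorem 4.6], Bednorz [1] proved that
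$$S\le 32M\tag{1}$$
for every Young function.

The condition $M<\infty$ is not necessary. For example, $T=[0,1]$ and $\varphi(x)=x$ give $S=1$ and $M=\infty$. Geometric characterizations of $S<\infty$ are known in special situations, including:

- rapidly growing $\varphi$ (Fernique and Talagrand; see [8, 2]);
- Euclidean balls, and intervals with a metric $\eta(|s-t|)$ for concave $\eta$ [8, Theorems 5.1 and 5.2];
- balls of finite-dimensional normed spaces with a metric $\eta(\|s-t\|)$ [2];
- spaces on which $d^r$ is a metric for some $r>1$ [3].

The characterization for general metric spaces is stated as an open problem in [2]. I know of no earlier solution, even for $\varphi(x)=x^2$. Recent extensions of the majorizing measure theorem, such as [6, 7], concern particular linear processes rather than the quantity $S$.

### New results

Set $u_n=1/\varphi(2^n)$, so that $u_0=1$ and $u_{n+1}\le u_n/2$. Let
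$$\mathcal Y=\Big\{y\in[0,1]^{\{0,1,\dots\}}:\ \sum_{n\ge0}u_{n+1}\,\varphi(2^{n+1}y_n)\le1\Big\}.$$
A *splitting* of $d$ is a sequence $\mathbf d=(d_n)_{n\ge0}$ of pseudometrics on $T$ such that $(d_n(s,t)/d(s,t))_n\in\mathcal Y$ for all $s\ne t$. For $\varphi(x)=x^p$, this simply says that
$$\sum_n d_n^{\,p}\le d^{\,p}.$$
Define
$$\sigma_{m,\mathbf d}(x)=\sum_{n\ge0}2^n\int_0^\infty\Big(1-\varphi(2^n)\,m\big(B_{d_n}(x,\varepsilon)\big)\Big)_+d\varepsilon,
\qquad
\Gamma=\sup_{\mathbf d}\ \inf_{m\in\mathcal P}\ \sup_{x\in T}\sigma_{m,\mathbf d}(x).$$
Using only $d_n\le d$ and summing a geometric series, we get
$$\sigma_{m,\mathbf d}(x)\le2I_m(x).\tag{2}$$

Call $\varphi$ *regular* if, for some integer $c\ge1$,
$$\frac{\varphi(2^{i+1})}{\varphi(2^i)}\le\frac{\varphi(2^{j+c})}{\varphi(2^j)}\qquad(0\le i\le j).\tag{R}$$
The right side is at least $2^c$. So (R) holds whenever $\varphi(2x)/\varphi(x)$ is bounded for $x\ge1$, and also whenever this ratio is eventually monotone. This covers all doubling Young functions and all the usual power, logarithmic and exponential scales.

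**Theorem 1.** *For every compact metric space and every Young function,*
$$S\le120\,\Gamma .$$
*If $\varphi$ is regular, then also*
$$\Gamma\le K\,S,\qquad K=c\,2^{3c+8}.$$
*For $\varphi(x)=x^p$, $1\le p<\infty$, one may take $K=8$.*

Thus, for regular $\varphi$, all separable admissible processes are bounded if and only if $\Gamma<\infty$. No assumption is made on the geometry of $T$. I do not claim the lower bound for irregular $\varphi$.

By (2), $\Gamma\le2M$. Section 6 shows that interchanging $\sup_{\mathbf d}$ and $\inf_m$ in the definition of $\Gamma$ gives back $M$, up to absolute constants. For regular $\varphi$, this interchange therefore accounts for the whole loss in (1).

For doubling $\varphi$ there is also a formula involving only cuts. Write $\|w\|_*=\sup_{y\in\mathcal Y}\sum_nw_ny_n$ for $w\ge0$. When $\varphi(x)=x^p$, this is the $\ell^q$ norm, where $1/p+1/q=1$.

Let $T$ be finite. Let $e$ range over unordered pairs of distinct points, and let $\partial A$ be the set of pairs separated by $A\subset T$. For $\mu\in\mathcal P$, define
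$$\operatorname{Net}(\mu)=\inf\sum_e d(e)\,\big\|(w_n(e))_{n\ge0}\big\|_* .$$
The infimum is over all capacities $w_n(e)\ge0$ such that
$$\sum_{e\in\partial A}w_n(e)\ge2^n\mu(A)\quad\text{whenever }\mu(A)\le u_n/2.\tag{3}$$

**Theorem 2.** *If $T$ is finite and $\varphi(2x)\le L\varphi(x)$ for $x\ge1$, then*
$$\frac1{2K}\sup_\mu\operatorname{Net}(\mu)\le S\le192L\sup_\mu\operatorname{Net}(\mu),$$
*where $K$ is as in Theorem 1, with $c=\lceil\log_2L\rceil$.*

A separate short argument improves (1) itself.

**Theorem 3.** *For every Young function, $S\le(10/\ln2)\,M$. Here $10/\ln 2<14.43$.*

The main new tool is Lemma 4, which decomposes a process by subtracting quantiles alternately in $\omega$ and in $t$. It plays the role that Maz'ya's truncation method plays for Sobolev inequalities, and was suggested by the greedy algorithm for vertex covers. Families of distances were introduced into chaining by Talagrand. The use of the law of the maximizer and of minimax arguments goes back to Fernique; see also [4, 5].

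## 2. Preliminaries

**Mean radii.** For a pseudometric $\rho\le d$ and $m\in\mathcal P$, put
$$R_n(x;\rho,m)=\int_0^\infty\big(1-m(B_\rho(x,\varepsilon))/u_n\big)_+d\varepsilon .$$
Then $\sigma_{m,\mathbf d}(x)=\sum_n2^nR_n(x;d_n,m)$. Let $r=\min\{\varepsilon\ge0:m(B_\rho(x,\varepsilon))\ge u_n\}$. Since $\int_0^am(B_\rho(x,\varepsilon))\,d\varepsilon=\int(a-\rho(x,y))_+\,m(dy)$, we have
$$R_n(x;\rho,m)=\max_{0\le a\le D}\Big[a-\frac1{u_n}\int(a-\rho(x,y))_+\,m(dy)\Big],\tag{4}$$
and the maximum is attained at $a=r$. Also,
$$R_n(x;\rho,m)=\int\rho(x,y)\,\kappa(dy)\quad\text{for some }\kappa\in\mathcal P\text{ with }\kappa\le m/u_n.\tag{5}$$
Indeed, take $\kappa=m/u_n$ on $\{\rho(x,\cdot)<r\}$, and put the remaining mass on $\{\rho(x,\cdot)=r\}$ proportionally to $m$.

Let $\mathcal D_N$ be the set of splittings with $d_n=0$ for $n\ge N$. It is convex, and compact in the uniform topology by Arzelà–Ascoli. Give $\mathcal P$ the weak topology. By (4), $\sigma_{m,\mathbf d}(x)$ is jointly continuous on $\mathcal P\times\mathcal D_N\times T$, convex in $m$, and nondecreasing in $\mathbf d$. It is also concave in $\mathbf d$, because the bracket in (4) is jointly concave in $(a,\rho)$.

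**Reduction to a finite probability space.** A *simple triple* $(X,\tau^+,\tau^-)$ consists of an admissible process and two random points of $T$, all defined on a finite probability space whose points have positive probability. The paths of such an $X$ are Lipschitz.

To bound $S$ from above, it suffices to bound $\mathbf E(X_{\tau^+}-X_{\tau^-})$ for simple triples. Indeed, given an admissible $X$, let $\tau^+$ and $\tau^-$ be its maximizer and minimizer on a finite set. Fix $t_0$ and replace $X_t$ by $\mathbf E(X_t-X_{t_0}\mid\tau^+,\tau^-)$. This preserves $\mathbf E(X_{\tau^+}-X_{\tau^-})$, and it preserves admissibility by Jensen's inequality.

**Rearrangements.** For a random variable $F$, write
$$F^*(v)=\min\{a\ge0:\mathbf P(|F|>a)\le v\},\qquad [F]_n=\frac1{u_n}\int_0^{u_n}F^*(v)\,dv .$$
Each $[\cdot]_n$ is a norm, monotone in $|F|$, and $[F]_{n-1}\le[F]_n$. We have $u_n[F]_n\le\mathbf E|F|$, with equality if $\mathbf P(F\ne0)\le u_n$. Jensen's inequality gives
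$$u_n\,\varphi([F]_n)\le\mathbf E\,\varphi(|F|).\tag{6}$$

## 3. The decomposition lemma

For a function $f$ on $T\times\Omega$, we write $f(t)$ for the random variable $f(t,\cdot)$.

**Lemma 4.** *Let $N\ge1$, and let $\Omega$ be a finite probability space whose points have probability at least $u_N$. Let $m\in\mathcal P$. Let $f:T\times\Omega\to[0,\infty)$ be continuous in $t$, with $m\{t:f(t,\omega)>0\}\le1/2$ for all $\omega$.*

*There are nonnegative functions $g_1,\dots,g_N$ on $T\times\Omega$, continuous in $t$ and depending on an auxiliary random vector $\xi$, with the following properties. Write $V_n(t)=\mathbf E_\xi[g_n(t)]_n$ and $V=\sum_nV_n$.*

*(a) For all $\omega$ and $t$, we have $m\{g_n(\cdot,\omega)>0\}\le u_{n-1}/2$ and $\mathbf P(g_n(t)>0)\le u_{n-1}$.*

*(b) For all $\omega$ and $t$, we have $f(t,\omega)\le3V(t)+\beta(\omega)$, where $\mathbf E\beta\le2\int V\,dm$.*

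*(c) For every Young function $\psi$ and all $s,t$,*
$$\sum_n\mathbf E_\xi\mathbf E\,\psi\big(|g_n(s)-g_n(t)|/3\big)\le\mathbf E\,\psi\big(|f(s)-f(t)|\big).$$

**Construction and proof of (a).** Let $\xi_1,\dots,\xi_N$ be independent, with $\xi_n$ uniform on $(0,u_n)$. Starting from $f_0=f$, define
$$\begin{aligned}
a_n(t)&=f_{n-1}(t)^*(\xi_n),& h_n&=(f_{n-1}-a_n)_+,\\
b_n(\omega)&=\min\{b\ge0:m\{h_n(\cdot,\omega)>b\}\le u_n/2\},& f_n&=(h_n-b_n)_+ .
\end{aligned}$$
Put $g_n=f_{n-1}-f_n$. For $F\ge0$,
$$F^*(v)=\min_{A:\,\mathbf P(A)\le v}\ \max_{\omega\notin A}F(\omega).\tag{7}$$
So all these functions are continuous in $t$, and the construction has only finitely many outcomes as $\xi$ varies.

Since $\xi_N<u_N$, we have $a_N(t)=\max_\omega f_{N-1}(t,\omega)$, and hence $f_N=0$. By construction, $\mathbf P(h_n(t)>0)\le u_n$ and $m\{f_n(\cdot,\omega)>0\}\le u_n/2$. Since $0\le g_n\le f_{n-1}$ and $f_n\le h_n$, property (a) follows.

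**Proof of (b).** We have $f=\sum_n g_n\le\sum_na_n+\sum_nb_n$. We average this inequality over $\xi$.

The function $f_{n-1}=\sum_{k\ge n}g_k$ does not depend on $\xi_n$. Therefore
$$\mathbf E_\xi a_n(t)=\mathbf E_\xi[f_{n-1}(t)]_n\le\sum_{k\ge n}\mathbf E_\xi[g_k(t)]_n .$$
For $k>n$, property (a) gives
$$u_n[g_k(t)]_n\le\mathbf Eg_k(t)=u_{k-1}[g_k(t)]_{k-1}\le u_{k-1}[g_k(t)]_k .$$
Since $\sum_{n<k}u_{k-1}/u_n\le2$, we obtain $\sum_n\mathbf E_\xi a_n(t)\le3V(t)$.

Next, $m\{h_n(\cdot,\omega)\ge b_n(\omega)\}\ge u_n/2$ and $h_n-f_n=\min(h_n,b_n)$. Hence
$$\mathbf Eb_n\le\frac2{u_n}\int\mathbf E\big(h_n(t)-f_n(t)\big)\,m(dt)=2\int[h_n(t)-f_n(t)]_n\,m(dt)\le2\int[g_n(t)]_n\,m(dt).$$
So (b) holds with $\beta=\sum_n\mathbf E_\xi b_n$.

**Proof of (c).** Freeze the functions $b_n$, noting that $b_n$ depends on $\xi$ only through $\xi_1,\dots,\xi_n$. For an arbitrary $F:\Omega\to[0,\infty)$, define
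$$F_0=F,\qquad A_n=F_{n-1}^*(\xi_n),\qquad F_n=(F_{n-1}-A_n-b_n)_+,\qquad G_n(F)=F_{n-1}-F_n .$$
Then $F_N=0$ and $g_n(t)=G_n(f(t))$. We claim that, for all $F,F'\ge0$,
$$\|G_n(F')-G_n(F)\|_\infty\le2\|F'-F\|_\infty,\tag{8}$$
$$\sum_n\mathbf E_\xi\mathbf E|G_n(F')-G_n(F)|\le3\,\mathbf E|F'-F|.\tag{9}$$

Put $Z=F'-F$, and run the recursion from $F+\theta Z$, where $0\le\theta\le1$. By (7), the quantities $A_n$ and $F_n(\omega)$, together with the constant $0$, form a finite family of continuous piecewise affine functions of $\theta$. For all but finitely many $\theta$, they are all differentiable, and any two with the same value have the same derivative. Fix such a $\theta$ and denote derivatives by dots. It suffices to prove the derivative versions of (8) and (9) and integrate over $\theta$.

List $\Omega$ in decreasing order of $F_{n-1}$, breaking ties by a fixed rule. In this order, assign to the points $\omega$ consecutive half-open subintervals of $[0,1)$ of lengths $\mathbf P(\omega)$. Let $\omega_n$ be the point whose interval contains $\xi_n$. Then $A_n=F_{n-1}(\omega_n)$.

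Put $\alpha_n=A_1+\dots+A_n$ and $\alpha_0=0$. Then
$$\dot F_n(\omega)=\mathbf 1_{\{F_n(\omega)>0\}}\big(Z(\omega)-\dot\alpha_n\big).$$
If $A_n=0$, then $\dot\alpha_n=\dot\alpha_{n-1}$. If $A_n>0$, then $\dot A_n=\dot F_{n-1}(\omega_n)=Z(\omega_n)-\dot\alpha_{n-1}$, so $\dot\alpha_n=Z(\omega_n)$. In particular, $|\dot\alpha_n|\le\|Z\|_\infty$ for all $n$.

Fix $\omega$, and let $k$ be the first index with $F_k(\omega)=0$. For $n\ge1$,
$$\dot G_n(\omega)=\begin{cases}\dot\alpha_n-\dot\alpha_{n-1},&n<k,\\ Z(\omega)-\dot\alpha_{k-1},&n=k,\\0,&n>k.\end{cases}$$
This proves (8). It also gives
$$\sum_n|\dot G_n(\omega)|\le|Z(\omega)|+2\sum_{n<k,\ A_n>0}|Z(\omega_n)| .$$
If $n<k$, then $F_{n-1}(\omega)>F_{n-1}(\omega_n)$. Writing $v_n(\omega')=\mathbf P(F_{n-1}>F_{n-1}(\omega'))$ and integrating over $\omega$, we get
$$\sum_n\mathbf E|\dot G_n|\le\mathbf E|Z|+2\sum_{\omega'}|Z(\omega')|\sum_n\mathbf 1_{\{\omega_n=\omega',\ F_{n-1}(\omega')>0\}}\,v_n(\omega').\tag{10}$$

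Condition on $\xi_1,\dots,\xi_{n-1}$. The event $\{\omega_n=\omega'\}$ has probability at most $\mathbf P(\omega')/u_n$, and it is impossible unless $v_n(\omega')<u_n$. In that case, $v_n(\omega')/u_n$ is the probability of the event $\{\xi_n<v_n(\omega')\}$. On this last event $A_n>F_{n-1}(\omega')$, so $F_n(\omega')=0$. Consequently
$$\mathbf E_\xi\Big(\mathbf 1_{\{\omega_n=\omega',\ F_{n-1}(\omega')>0\}}\,v_n(\omega')\Big)\le\mathbf P(\omega')\,\mathbf P_\xi\big(F_{n-1}(\omega')>0=F_n(\omega')\big).$$
The events on the right are disjoint for different $n$. So the $\xi$-expectation of (10) is at most $3\mathbf E|Z|$. This proves (9).

We finish with the classical interpolation argument for maps that are Lipschitz in both $L^1$ and $L^\infty$ (Orlicz; Brezis and Strauss). For $\lambda\ge0$, let $F''=F+\max(-\lambda,\min(Z,\lambda))$, which is nonnegative. Apply (8) to $F,F''$ and (9) to $F'',F'$. This gives
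$$\sum_n\mathbf E_\xi\mathbf E\big(\tfrac13|G_n(F')-G_n(F)|-\lambda\big)_+\le\mathbf E|F'-F''|=\mathbf E(|Z|-\lambda)_+ .$$
Every Young function has the form $\psi(x)=\int_{[0,\infty)}(x-\lambda)_+\,\pi(d\lambda)$ for a positive measure $\pi$. Integrating against $\pi$ proves (c). ∎

## 4. The upper bound in Theorem 1

In the setting of Lemma 4, define pseudometrics
$$d_{n-1}(s,t)=\frac{\mathbf E_\xi[g_n(s)-g_n(t)]_n}{3\cdot2^n}\quad(1\le n\le N),\qquad d_n=0\quad(n\ge N).\tag{11}$$
By Jensen's inequality, (6) and (c),
$$\sum_{n\ge1}u_n\,\varphi\Big(\frac{2^nd_{n-1}(s,t)}{d(s,t)}\Big)\le\mathbf E\,\varphi\Big(\frac{|f(s)-f(t)|}{d(s,t)}\Big).\tag{12}$$
So $\mathbf d$ is a splitting if $f$ is admissible, which we now assume.

Let $\kappa\le m/u_{n-1}$ be a probability measure. By (a), for each $\omega$ the function $g_n(\cdot,\omega)$ vanishes on a set of $\kappa$-measure at least $1/2$. Thus
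$$g_n(t,\omega)\le2\int|g_n(t,\omega)-g_n(s,\omega)|\,\kappa(ds).$$
Apply $\mathbf E_\xi[\,\cdot\,]_n$, and choose $\kappa$ as in (5). We obtain $V_n(t)\le12\cdot2^{n-1}R_{n-1}(t;d_{n-1},m)$, and hence
$$V\le12\,\sigma_{m,\mathbf d}.\tag{13}$$

**Proposition 5.** *Let $(X,\tau^+,\tau^-)$ be a simple triple, and let $\mu$ be the average of the laws of $\tau^+$ and $\tau^-$. There is an $N$ such that, for every $m\in\mathcal P$, some $\mathbf d\in\mathcal D_N$ satisfies*
$$\mathbf E(X_{\tau^+}-X_{\tau^-})\le\int\sigma_{m,\mathbf d}\,d(72\mu+48m).$$

**Proof.** Choose $N\ge1$ with $u_N\le\min_\omega\mathbf P(\omega)$. Let $z(\omega)$ be an $m$-median of $t\mapsto X_t(\omega)$. Let $f^+$ and $f^-$ be the positive and negative parts of $X-z$. Both are admissible and satisfy the hypotheses of Lemma 4. Let $\mathbf d^\pm$ be the corresponding splittings (11), and set $d_n=\max(d_n^+,d_n^-)$.

We have
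$$|f^+(s)-f^+(t)|+|f^-(s)-f^-(t)|=|X_s-X_t|,$$
and $\varphi$ is superadditive. So (12) shows that $\mathbf d\in\mathcal D_N$.

Finally, $X_{\tau^+}-X_{\tau^-}\le f^+(\tau^+)+f^-(\tau^-)$. By (b) and (13),
$$\mathbf Ef^\pm(\tau^\pm)\le36\,\mathbf E\sigma_{m,\mathbf d}(\tau^\pm)+24\int\sigma_{m,\mathbf d}\,dm .$$
Add the two inequalities. ∎

The splitting in Proposition 5 depends on $m$. A fixed point argument removes this dependence. Put
$$J(m,m',\mathbf d)=\int\sigma_{m',\mathbf d}\,d(72\mu+48m).$$
This function is continuous, convex in $m'$, and concave in $\mathbf d$. On the compact convex set $\mathcal P\times\mathcal D_N$, the correspondence
$$(m,\mathbf d)\longmapsto\operatorname*{argmin}_{m'}J(m,m',\mathbf d)\times\operatorname*{argmax}_{\mathbf d'}J(m,m,\mathbf d')$$
therefore has nonempty convex values and a closed graph. By the Kakutani–Fan–Glicksberg theorem it has a fixed point $(m,\mathbf d)$.

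For this pair and every $m'\in\mathcal P$, Proposition 5 gives
$$\mathbf E(X_{\tau^+}-X_{\tau^-})\le J(m,m,\mathbf d)\le J(m,m',\mathbf d)\le120\sup_x\sigma_{m',\mathbf d}(x).$$
Taking the infimum over $m'$ proves $S\le120\,\Gamma$. ∎

## 5. The lower bound in Theorem 1

Regularity is used only in the following Hardy-type inequality.

**Lemma 6.** *Let $\varphi$ be regular and let $K$ be as in Theorem 1. For all $y\in\mathcal Y$,*
$$2\sum_{k\ge0}u_k\,\varphi\Big(\frac1K\sum_{n\le k}2^{n+1}y_n\Big)\le1 .$$

**Proof.** For $\varphi(x)=x^p$, Young's convolution inequality bounds the left side by $2(4/K)^p\sum_ny_n^p$. So $K=8$ works.

In general, put
$$\Phi_n=\varphi(2^n),\qquad q_n=\Phi_{n+1}/\Phi_n\ge2,\qquad Q_n=\max_{0\le j\le n}q_j .$$
Condition (R) says that $\Phi_{j+c}/\Phi_j\ge Q_j$. Let $z_n=2^{n+1}y_n$ and $i_n=\max(0,\lfloor\log_2z_n\rfloor-2c)$, with $i_n=0$ if $z_n=0$. Then $i_n\le n$ and $z_n\le2^{i_n+2c+1}$. We first show that
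$$\sum_n\Phi_{i_n}/\Phi_n\le2^{c+2}.\tag{14}$$

The terms with $i_n=0$ contribute at most $2$. For the other terms, $i_n+2c\le n+1$ and $\Phi_{i_n+2c}\le\varphi(z_n)$. Those among them with $\Phi_{i_n+2c}/\Phi_{i_n}\ge q_n$ therefore contribute at most $\sum_n\varphi(z_n)/\Phi_{n+1}\le1$.

For a remaining term, write $i=i_n$. Then $n\ge i+c$, and (R) gives
$$Q_n>\Phi_{i+2c}/\Phi_i\ge Q_i^2,\qquad \Phi_i/\Phi_n\le Q_i^{-1}\,2^{c-(n-i)} .$$
Choose $h\ge0$ with $2^{2^h}\le Q_i<2^{2^{h+1}}$. Then $i<n_h\le n$, where $n_h$ is the first index $j$ with $Q_j\ge2^{2^{h+1}}$. For each $h$, the sum of $2^{-(n-i)}$ over all pairs $i<n_h\le n$ is at most $2$. So the remaining terms contribute at most $2^{c+1}\sum_h2^{-2^h}\le2^{c+1}$. This proves (14).

For $n\le k$, let $\ell=\ell(n,k)=\lfloor(k-n)/(2c)\rfloor$. Since $\sum_{n\le k}2^{-\ell}\le4c$,
$$\sum_{n\le k}z_n\le c\,2^{2c+3}\max_{n\le k}2^{i_n+\ell}.$$
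Applying (R) $\ell$ times gives
$$\frac{\Phi_{i_n+\ell}}{\Phi_{i_n}}\le\frac{\Phi_{n+c\ell}}{\Phi_n}\le2^{-(k-n)/2}\,\frac{\Phi_k}{\Phi_n}.$$
Hence, by (14),
$$\sum_ku_k\,\varphi\Big(\frac{\sum_{n\le k}z_n}{c\,2^{2c+3}}\Big)\le\sum_n\sum_{k\ge n}2^{-(k-n)/2}\frac{\Phi_{i_n}}{\Phi_n}\le2^{c+4}.$$
By convexity, dividing the argument of $\varphi$ by a further factor $2^{c+5}$ finishes the proof. ∎

**Proposition 7.** *If $\varphi$ is regular, then $\int\sigma_{\mu,\mathbf d}\,d\mu\le KS$ for every $\mu\in\mathcal P$ and every splitting $\mathbf d$.*

**Proof.** By monotone convergence, we may assume that $\mathbf d\in\mathcal D_N$. Let
$$r_n(t)=\min\{\varepsilon\ge0:\mu(B_{d_n}(t,\varepsilon))\ge u_n\}.$$
This function is 1-Lipschitz for $d_n$. Let $\tau$ be a random point with law $\mu$, and define a process with continuous paths by
$$X_t=\sum_{n<N}2^n\big(r_n(t)-d_n(t,\tau)\big)_+ .$$
For each $t$, the $n$th summand is nonzero with probability at most $u_n$. So, for fixed $s\neq t$,
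$$|X_s-X_t|\le\sum_{n<N}2^{n+1}d_n(s,t)\mathbf 1_{E_n},$$
where the events $E_n$ satisfy $\mathbf P(E_n)\le2u_n$. Decompose according to the largest $k$ for which $E_k$ occurs. Lemma 6 then shows that $X/K$ is admissible.

Write $R_n(t)=R_n(t;d_n,\mu)$. By (4),
$$\mathbf EX_t=\sum_{n<N}2^nu_n\big(r_n(t)-R_n(t)\big)\le\sum_{n<N}2^n\big(r_n(t)-R_n(t)\big).$$
On the other hand, $X_\tau=\sum_{n<N}2^nr_n(\tau)$. Therefore
$$KS\ge\mathbf E\Big(X_\tau-\int X_t\,\mu(dt)\Big)\ge\int\sigma_{\mu,\mathbf d}\,d\mu .\qquad∎$$

For $\mathbf d\in\mathcal D_N$, the minimax theorem and Proposition 7 give
$$\min_m\max_x\sigma_{m,\mathbf d}(x)=\max_\mu\min_m\int\sigma_{m,\mathbf d}\,d\mu\le KS .$$
For a general splitting $\mathbf d$, let $\mathbf d^N\in\mathcal D_N$ be its truncations. The sets $\{m:\max_x\sigma_{m,\mathbf d^N}(x)\le KS\}$ are nonempty, compact and decreasing in $N$. Any $m$ in their intersection satisfies $\sup_x\sigma_{m,\mathbf d}(x)\le KS$. Hence $\Gamma\le KS$, and Theorem 1 is proved. ∎

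## 6. Cuts, examples, and comparison with $M$

### Proof of Theorem 2

*Upper bound.* Take a simple triple, and let $\mu$ be as in Proposition 5. Let $w$ satisfy (3). Apply Lemma 4, with $m=\mu$, to either of the functions $f^\pm$ from the proof of that proposition. Define $\mathbf d$ by (11).

By (a), inequality (3) with index $n-1$ applies to the level sets $\{g_n(\cdot,\omega)>a\}$, $a\ge0$. Integrating over $a$ gives
$$2^{n-1}\int g_n(t,\omega)\,\mu(dt)\le\sum_{e=\{s,t\}}w_{n-1}(e)\,|g_n(s,\omega)-g_n(t,\omega)| .$$
By (a) again, $\mathbf E|g_n(s)-g_n(t)|\le2u_{n-1}[g_n(s)-g_n(t)]_n$. Also $V_n(t)\le\mathbf E_\xi\mathbf Eg_n(t)/u_n$ and $u_{n-1}\le Lu_n$. Combining these,
$$\int V\,d\mu\le12L\sum_e\sum_{n\ge0}w_n(e)d_n(e)\le12L\sum_ed(e)\,\|w(e)\|_* .$$
The laws of $\tau^\pm$ are at most $2\mu$, so (b) gives $\mathbf Ef^\pm(\tau^\pm)\le8\int V\,d\mu$. Adding the two signs yields $\mathbf E(X_{\tau^+}-X_{\tau^-})\le192L\operatorname{Net}(\mu)$.

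*Lower bound.* Fix $\mu$. Only finitely many of the constraints (3) are nontrivial. By the minimax theorem there are $y(e)\in\mathcal Y$ such that
$$\operatorname{Net}(\mu)=\inf_w\sum_{n,e}d(e)\,y_n(e)\,w_n(e),$$
where $w$ is subject to (3). Linear programming duality gives weights $z_{n,A}\ge0$, indexed by the sets with $0<\mu(A)\le u_n/2$, such that
$$d_n(e):=\sum_{A:\,e\in\partial A}z_{n,A}\le d(e)\,y_n(e),\qquad \operatorname{Net}(\mu)=\sum_{n,A}2^nz_{n,A}\,\mu(A).$$
The $d_n$ are pseudometrics, so they form a splitting.

A probability measure $\kappa\le\mu/u_n$ gives each such set $A$ mass at most $1/2$. By (5), $R_n(x;d_n,\mu)\ge\frac12\sum_{A\ni x}z_{n,A}$. Proposition 7 now gives
$$\operatorname{Net}(\mu)\le2\int\sigma_{\mu,\mathbf d}\,d\mu\le2KS.\qquad∎$$

### An explicit formula for symmetric graphs

**Corollary 8.** *Let $T$ be a finite connected graph that is vertex-transitive and edge-transitive, with its graph metric. Let $v(\varepsilon)$ be the proportion of vertices in a ball of radius $\varepsilon$, and put*
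$$\rho_n=2^n\int_0^\infty\big(1-\varphi(2^n)v(\varepsilon)\big)_+d\varepsilon .$$
*If $\varphi$ is regular, then*
$$K^{-1}\|\rho\|_*\le S\le120\,\|\rho\|_*,\qquad\text{whereas}\qquad M\ge\tfrac12\|\rho\|_{\ell^1}.$$

**Proof.** Let $\lambda$ be the uniform measure. For the lower bound on $S$, apply Proposition 7 with $\mu=\lambda$ and $d_n=y_nd$, where $y\in\mathcal Y$.

For the upper bound, compose a simple triple with an independent uniform automorphism. This makes $\tau^+$ and $\tau^-$ uniform. Proposition 5 with $m=\lambda$ then gives the bound $120\int\sigma_{\lambda,\mathbf d}\,d\lambda$. By concavity, averaging $\mathbf d$ over the automorphism group does not decrease this quantity. After averaging, $d_n$ takes a single value $y_n$ on all edges, and $y\in\mathcal Y$. So $d_n\le y_nd$, and $\sigma_{\lambda,\mathbf d}\le\sum_ny_n\rho_n\le\|\rho\|_*$.

Finally, $\int m(B(x,\varepsilon))\,\lambda(dx)=v(\varepsilon)$ for every $m$. Jensen's inequality and (2), used with all $d_n=d$, give $\sum_n\rho_n\le2\sup_xI_m(x)$. ∎

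For $L^p$ increments on these graphs, the correct order is thus the $\ell^q$ norm of $\rho$, with constants independent of the graph and of $p$. The bound (1) gives at best the $\ell^1$ norm.

For example, fix $k$, and take $T=(\mathbb Z/H\mathbb Z)^k$ and $\varphi(x)=x^k$. Then $\rho_n=O(H)$ for all $n$, $\rho_n\asymp H$ for $2^n\le H/2$, and $\rho_n=0$ for $2^n\ge H$. Hence $S\asymp H(\log H)^{1-1/k}$, while $M\gtrsim H\log H$.

### Interchanging the supremum and the infimum

Let $\Gamma'=\inf_m\sup_{\mathbf d}\sup_x\sigma_{m,\mathbf d}(x)$. Then, for every Young function,
$$M/12\le\Gamma'\le2M .$$
The second inequality follows from (2). For the first, fix $m$ with $B:=\sup_{\mathbf d,x}\sigma_{m,\mathbf d}(x)<\infty$. By convexity of $\varphi$, any sequence of pseudometrics with $\sum_n d_n\le d$ is a splitting. Taking $d_0=d$ gives $D\le2B$. Taking a single $d_n=d$ and letting $n\to\infty$ shows that $m$ has full support.

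Fix $x$. The radii $r_n=\min\{\varepsilon:m(B(x,\varepsilon))\ge u_n\}$ decrease to $0$. Let $h_n$ be the function $d(x,\cdot)$ truncated to the interval $[r_{n+2},r_{n+1}]$, and let $d_n(s,t)=|h_n(s)-h_n(t)|$. Then $\sum_nd_n\le d$ and $R_n(x;d_n,m)\ge(r_{n+1}-r_{n+2})/2$. Therefore
$$I_m(x)\le2D+\sum_{n\ge0}2^{n+2}(r_{n+1}-r_{n+2})\le4B+8B .$$

## 7. Proof of Theorem 3

We use Bednorz's averaging operators [1], together with the standard device of shifting the scales at random.

Fix $m\in\mathcal P$ and a simple triple. Put $r(x,a)=D$ for $0<a<1$, and
$$r(x,a)=\min\{\varepsilon\ge0:m(B(x,\varepsilon))\ge1/\varphi(a)\}\qquad(a\ge1).$$
Each function $r(\cdot,a)$ is 1-Lipschitz, and $\int_0^\infty r(x,a)\,da=I_m(x)$ by Fubini's theorem.

For $\theta\in[0,1)$ and $n\ge0$, let $c_n=4^{n-1+\theta}$ and $r_n=r(\cdot,c_n)$. Let $P_nh(t)$ be the $m$-average of $h$ over $B(t,r_n(t))$. In particular, $P_0X=\int X\,dm$.

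For $n\ge1$, let $W_n(t)$ be the $m$-average of $|X_t-X_s|$ over $s\in B(t,r_{n-1}(t))$. Put
$$Y_n=(W_n-c_nr_{n-1})_+,\qquad b_n=\varphi(c_n)\int Y_n\,dm .$$
Then $P_nY_n\le b_n$. We have $(x-a)_+\le a\varphi(x)/\varphi(a)$ for $a>0$. Together with Jensen's inequality and admissibility, this gives $\mathbf EY_n(t)\le c_nr_{n-1}(t)/\varphi(c_n)$. Hence $\mathbf Eb_n\le c_n\int r_{n-1}\,dm$.

Let $\alpha_n=\frac32\sum_{j=1}^nc_jr_{j-1}$. Its Lipschitz constant is at most $2c_n=c_{n+1}/2$, so $P_n\alpha_n\le\alpha_n+c_{n+1}r_n/2$. Also $X\le P_nX+c_{n+1}r_n+Y_{n+1}$ for $n\ge0$. By induction,
$$X_t\le\int X\,dm+\alpha_n(t)+\sum_{1\le j<n}b_j+Y_n(t)\qquad(n\ge1).$$
The finitely many paths of $X$ are Lipschitz, so $Y_n=0$ for large $n$. Thus
$$\mathbf E\Big(X_{\tau^+}-\int X\,dm\Big)\le6\,\mathbf E\sum_{j\ge0}c_jr_j(\tau^+)+4\int\sum_{j\ge0}c_jr_j\,dm .$$
The left side does not depend on $\theta$, and
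$$\int_0^1\sum_{j\ge0}c_j\,r(x,c_j)\,d\theta=\frac1{\ln4}\int_{1/4}^\infty r(x,a)\,da\le\frac{I_m(x)}{\ln4}.$$
So the left side is at most $10\sup_xI_m(x)/\ln4$. Adding the same bound for $-X$ and $\tau^-$ gives $S\le(10/\ln2)M$. ∎
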